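\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\TT}[1]{\mathtt{#1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\src}{\mathsf s}
\newcommand{\tgt}{\mathsf t}
\newcommand{\aside}[2]{\par\smallskip\noindent\textbf{#1.} {\itshape #2}\par\smallskip}

\begin{document}

\title{Pointer Machines and Complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
On words, non-deterministic pointer machines capture \textsc{NLogspace} and are therefore closed under complement. We prove that this closure fails on general linked structures whose cells have no names. In particular, no non-deterministic jumping automaton with a fixed number of states and pebbles recognizes $\src\tgt$-non-connectivity, even on undirected graphs of degree three. This answers a question of Hofmann and Ramyaa: counting cannot be removed from the Immerman--Szelepcs\'enyi theorem.

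The proof runs the machine on graphs that look locally like a residually finite analogue of a Tarski monster with property (T). There, the loops of the machine either keep a pointer within a bounded distance or can be made to send it anywhere. An accepting run can then be traded for one that is too short to see its whole input.
\end{abstract}

\section*{Introduction}

\textbf{Pointers and logarithmic space.}
Logarithmic space can be described without a work tape, as the power of a finite control moving finitely many heads on its input~\cite{Har}. Aubert and Bagnol~\cite{AB} gave this description an algebraic form based on unification, in a line of work that includes~\cite{Gir,AS,ABPS}. Their programs are \emph{normative}: they cannot depend on the names given to the positions of the input. They accept by nilpotency, a co-non-deterministic condition, and are matched with \textsc{NLogspace} through the theorem of Immerman and Szelepcs\'enyi~\cite{Imm,Sze}.

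On a word, hiding the names costs nothing, because a word orders its own positions and a pointer can serve as a counter. One would like to know whether pointers account for logarithmic space by themselves, or only thanks to this order. Complementation is the natural test, since its known proof is by counting.

\smallskip\noindent
\textbf{Jumping automata on graphs.}
The standard pointer machines for linked data are the jumping automata on graphs (\textsc{Jag}s) of Cook and Rackoff~\cite{CR}; see~\cite{EI} for their relation to logic. Deterministic ones cannot decide undirected reachability~\cite{CR}, and neither can the stronger pointer programs of Hofmann and Sch\"opp~\cite{HS}. Non-deterministic ones certify reachability by guessing a path. They can also certify its absence if they have counters and may compare vertices~\cite{Poon}. On undirected graphs counters alone are enough, by Reingold's algorithm~\cite{Rei,LZPC}.

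Hofmann and Ramyaa~\cite{HR} asked whether non-determinism suffices without counters, a question that they trace to Edmonds, Poon and Achlioptas~\cite{EPA}. They showed that non-deterministic \textsc{Jag}s traverse many Cayley graphs, including those behind the lower bounds of~\cite{CR,HS}, and took this as evidence for a positive answer.

The lower bounds on complementation that we know of concern other settings. Gr\"adel and McColm~\cite{GM} treat graphs in which the edges at a vertex are not ordered, whereas following a pointer means choosing a specific edge. The recent results on tree-walking automata~\cite{MO} and on two-way automata~\cite{OAI} concern a single head, on inputs where several heads would capture \textsc{NLogspace}.

\smallskip\noindent
\textbf{Torsion groups.}
A deterministic machine whose pointers stay apart repeats a fixed sequence of moves, so in a torsion group it returns to where it was. This idea, together with an induction on the number of pointers that stay apart, is due to Cook and Rackoff; infinite torsion groups are used in the same way in~\cite{ST}. A non-deterministic machine has a choice of loops, and these generate a subgroup that need not be cyclic. We therefore need control over all finitely generated subgroups. It is provided by the groups of Ershov and Jaikin-Zapirain~\cite{EJ}, in which each of them is finite or of finite index.

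\bigskip\noindent
\textbf{Contribution.}
We answer the question of Hofmann and Ramyaa in the negative (Theorem~\ref{th:jag}). This follows from a general statement (Theorem~\ref{th:open}): there is one sequence of finite connected structures such that a machine accepting infinitely many of them also accepts connected structures of every large size, containing any pattern we choose. Non-deterministic pointer machines are thus not closed under complement, and they miss problems of \textsc{Logspace} as simple as the parity of the size of a connected input. These results are unconditional.

The main step is to show that a machine has no control over where a pointer ends up once its loops generate an infinite group. We start one random walk from the pointer and another from the desired destination, and glue their ends together. Property (T) ensures that the machine does not detect this, even when it moves several pointers in step and compares them.

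\smallskip\noindent
\textbf{Organization of this article.}
Sect.~\ref{sec:machines} defines the machines. Sect.~\ref{sec:group} introduces the group, its random walks and the gluing operation. In Sect.~\ref{sec:short} we shorten runs by removing pointers one at a time. The lower bounds are drawn in Sect.~\ref{sec:lower}.

\section{Pointer Machines}\label{sec:machines}

\subsection{Structures}

Let $\Sigma$ be a finite set of letters, to be fixed in Sect.~\ref{sec:group}. The \emph{directions} are the elements of $D:=\Sigma\cup\Sigma^{-1}$, where the inverses are formal.

\begin{definition}[structures]
A \emph{structure} is a set $X$ of \emph{cells} with a partial injection $x\mapsto x\cdot a$ for each $a\in\Sigma$. Its inverse is written $x\mapsto x\cdot a^{-1}$. We view $X$ as a graph with labelled edges.

A structure is \emph{total} if all these maps are permutations. An \emph{input} is a finite total structure. A finite structure is \emph{open} if none of its connected components is total.
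\end{definition}

\aside{Notations}{For a word $w$ over $D$, the cell $x\cdot w$ is computed letter by letter and may be undefined. We write $\dist(x,y)$ for the least length of a word $w$ with $x\cdot w=y$, or $\infty$ if there is none. A tuple of cells is \emph{$\lambda$-separated} if any two of its entries are at distance more than $\lambda$. We say that $X$ \emph{contains} $Y$ if some injection $Y\to X$ preserves the labelled edges.}

\begin{lemma}[completion]\label{lem:completion}
An open structure with fewer than $n$ cells is contained in a connected input with $n$ cells.
\end{lemma}

\begin{proof}
Add isolated cells until there are $n$, and let $o$ be one of them. For each $a\in\Sigma$, the $a$-edges divide the cells into cycles and paths, a cell with no $a$-edge counting as a path. Join all these paths into a single cycle, which passes through $o$. The result is total. Each original component had a path for some $a$, so it is now connected to $o$.\qed
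\end{proof}

\subsection{Machines and Runs}

A \emph{literal} is a formula $\TT u\cdot w=\TT v$ or $\TT u\cdot w\neq\TT v$, where $\TT u,\TT v$ are variables and $w$ is a word over $D$. Both forms require $\TT u\cdot w$ to be defined.

\begin{definition}[pointer machine]
A \emph{pointer machine} has a finite set $Q$ of states, each with an \emph{arity}, an initial and a final state of arity $0$, and finitely many \emph{transitions}. A transition from a state of arity $n$ to a state of arity $n'$ is labelled by a conjunction of literals in the variables $\TT x_1,\dots,\TT x_n,\TT y_1,\dots,\TT y_{n'}$. The \emph{width} of the machine is its largest arity.
\end{definition}

\begin{definition}[runs]
A \emph{configuration} in a structure $X$ is a pair $(q,\bar x)$ of a state and a tuple of cells, whose length is the arity of $q$. There is a \emph{step} from $(q,\bar x)$ to $(q',\bar y)$ if $\bar x,\bar y$ satisfy the label of a transition from $q$ to $q'$.

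A \emph{run} is a finite sequence of steps from the initial to the final state, and its \emph{length} is its number of steps. The machine \emph{accepts} $X$ if it has a run in $X$.
\end{definition}

\aside{Examples}{The literal $\TT x_1\cdot a=\TT y_1$ moves a pointer, $\TT x_2=\TT y_1$ makes it jump to another one, and $\TT x_1\neq\TT x_2$ is a test. A variable $\TT y_i$ that occurs in no equality is guessed among all cells.}

\aside{Remark}{If a machine accepts $Y$, it accepts every structure that contains $Y$.}

\section{The Group and Its Regular Cells}\label{sec:group}

\subsection{A Residually Finite Monster}

\begin{theorem}[Ershov and Jaikin-Zapirain]\label{th:group}
There is an infinite, finitely generated torsion group $\Gamma$ such that
\begin{enumerate}
\item $\Gamma$ is residually finite,
\item $\Gamma$ has Kazhdan's property (T),
\item every finitely generated subgroup of $\Gamma$ is finite or of finite index,
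\item every non-trivial normal subgroup of a finite index subgroup of $\Gamma$ has finite index.
\end{enumerate}
\end{theorem}

To read this off the literature, start from a Golod--Shafarevich group with property (T)~\cite{Ers}. Take the quotient given by \cite[Theorem~1.5]{EJ}, which satisfies item 3, and then a just-infinite quotient of it. The latter is torsion and hereditarily just-infinite, which means items 1 and 4 \cite[Corollary~1.6 and the paragraph before it]{EJ}. Items 2 and 3 pass to quotients.

We use the following standard facts about property (T)~\cite{BHV}. Finite groups have it, and it passes to finite index subgroups and to extensions. Let $\mu$ be a symmetric probability measure on a group with property (T), whose support is finite, generates the group and contains $1$. Then there is $\rho<1$ such that averaging by $\mu$ has norm at most $\rho$ in every unitary representation without non-zero invariant vectors.

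\aside{Notations}{From now on $\Sigma$ is a finite generating set of $\Gamma$. We write $|g|$ for the word length and $B_r:=\{g\in\Gamma\mid |g|\leq r\}$.

Let $J$ be a finite set and $S\subseteq\Gamma^J$ a finite symmetric set containing $1$. The \emph{$S$-walk} is $\alpha(t):=h_1\cdots h_t$, where $h_1,h_2,\dots$ are independent and uniform in $S$. Its coordinates are written $\alpha_i(t)$.}

The coordinates of a walk may be strongly correlated. The next lemma says that the relative position of two of them nevertheless spreads out.

\begin{lemma}[dispersion]\label{lem:dispersion}
Suppose that the group generated by $S$ has an infinite projection on the coordinate $i$. There is $\rho\in(0,1)$ such that:
\begin{enumerate}
\item $\Pr[\alpha_i(t)=g]\leq\rho^t$ for all $t$ and $g$;
\item for each $j\neq i$, every $c\in\Gamma$ with at most one exception satisfies
\[\Pr[\alpha_i(t)^{-1}\,c\,\alpha_j(t)=g]\leq\rho^t\qquad\text{for all $t$ and $g$.}\]
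\end{enumerate}
\end{lemma}

\begin{proof}
If a group acts transitively on an infinite set $O$, then $\ell^2(O)$ has no non-zero invariant vector. When the group has property (T), the $t$-step transition probabilities on $O$ are therefore at most $\rho^t$, with $\rho$ independent of $O$. The projection $K_i$ on the coordinate $i$ has finite index in $\Gamma$, hence property (T). Its action on itself gives the first item.

Let $K$ be the projection on the coordinates $i,j$, and $K_j$ the projection on $j$. The kernel of $K\to K_i$ is a normal subgroup of $K_j$, and $K_j$ is finite or of finite index. So this kernel is finite or of finite index in $\Gamma$, and $K$ has property (T). Let $K$ act on $\Gamma$ by $c\cdot(g,h):=g^{-1}ch$. It remains to see that at most one $c$ has a finite orbit.

If $c$ and $c'$ have finite orbits, a finite index subgroup of $K$ fixes both. Its elements $(g,h)$ satisfy $c^{-1}gc=h=c'^{-1}gc'$. Thus $c'c^{-1}$ lies in the centralizer $Z$ of a finite index subgroup $\Lambda$ of $\Gamma$, which we may take normal. Then $Z$ is normal. If it were non-trivial, $Z\cap\Lambda$ would be an abelian subgroup of finite index. It would be finitely generated and torsion, so $\Gamma$ would be finite. Hence $c=c'$.\qed
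\end{proof}

The first item, applied to $S=B_1$, shows that $\Gamma$ grows exponentially: for some $\omega>1$ and all $r$,
\begin{equation}\label{eq:growth}
\omega^r\leq|B_r|\leq(|D|+1)^r.
\end{equation}

\subsection{Regular Cells and Gluing}

\begin{definition}[regularity]
A cell $x$ is \emph{$r$-regular} if $x\cdot w$ is defined for all words of length at most $r$, and two such words lead from $x$ to the same cell exactly when they are equal in $\Gamma$. A run is \emph{$r$-regular} if all the cells in its configurations are.
\end{definition}

If $x$ is $r$-regular, then $g\mapsto x\cdot g$ is a bijection from $B_r$ onto the cells within distance $r$ of $x$. The cell $x\cdot g$ is $(r-|g|)$-regular, and $(x\cdot g)\cdot h=x\cdot gh$ whenever $|g|+|h|\leq r$.

\aside{Examples}{A \emph{sheet} is a copy of the Cayley graph of $\Gamma$. Its cells are $r$-regular for all $r$. Adding a sheet to a structure, as a new component, preserves all runs.

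For each $m$, fix a finite index normal subgroup of $\Gamma$ that meets $B_{2m}$ only in $1$, and let $G_m$ be the Cayley graph of the quotient. It is a connected input, all its cells are $m$-regular, and $|G_m|\to\infty$.}

We will need to join two trails at their ends while preserving what can be seen along them. This is a folding in the sense of Stallings~\cite{Sta}, under conditions that keep it from spreading.

Fix integers $L$ and $\tau$. A \emph{leg} $e$ is a sequence of cells $p_e(t)=z_e\cdot\gamma_e(t)$, for $0\leq t\leq L$, where $\gamma_e(t)\in\Gamma$, $\gamma_e(L)=1$, and the \emph{tip} $z_e$ is $(|\gamma_e(t)|+\tau)$-regular for all $t$.

\begin{lemma}[gluing]\label{lem:gluing}
In a structure $X$, take a set $U$ of $\tau$-regular cells and a family of legs, grouped in pairs $\{e,\bar e\}$. Suppose that for every leg $e$:
\begin{description}
\item[\rm(G1)] if $t\geq L/2$, then $p_e(t)$ is at distance more than $2\tau$ from $U$ and from all the other legs;
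\item[\rm(G2)] if $t<L/2$, then $|\gamma_e(t)^{-1}\gamma_{\bar e}(t')|>2\tau$ for all $t'$.
\end{description}
Let $V$ be the union of $U$ and the legs. There are a structure $X'$ and a map $\varphi$ from $V$ to the $\tau$-regular cells of $X'$ such that:
\begin{enumerate}
\item $\varphi(z_e)=\varphi(z_{\bar e})$ for all $e$;
\item on any union of $U$ and of legs no two of which are paired, $\varphi$ preserves the truth value of every literal whose word has length at most $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_e:=\bigcup_t\gamma_e(t)B_\tau$. The \emph{seam} of $e$ is the set of cells $z_e\cdot g$ with $g\in A_e\cap A_{\bar e}$. By regularity, such a cell determines $g$. If $g=\gamma_e(t)b=\gamma_{\bar e}(t')b'$ with $b,b'\in B_\tau$, then $t\geq L/2$ by (G2). So every cell of the seam is within $\tau$ of some $p_e(t)$ with $t\geq L/2$, and (G1) gives:
\begin{quote}
$(*)$ a cell of $V$ within distance $\tau$ of the seam of $e$ lies on $e$, on no other leg, and outside $U$.
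\end{quote}
In particular the seams are disjoint.

Let $X_0$ consist of the cells and edges of all paths of length at most $\tau$ that start in $V$. Identify $z_e\cdot g$ with $z_{\bar e}\cdot g$, for all $e$ and $g\in A_e\cap A_{\bar e}$. Call the quotient $X'$ and the quotient map $\varphi$. Each class has at most two cells, and the first item holds since $1\in A_e\cap A_{\bar e}$.

We check that $X'$ is a structure. Consider an edge of $X_0$ that leaves the seam cell $z_e\cdot g$ in a direction $a\in D$. It lies on a path of length at most $\tau$ from a cell of $V$, which is on $e$ by $(*)$. Regularity of $z_e$ then shows that $ga\in A_e$ and that the other end of the edge is $z_e\cdot ga$. If $z_{\bar e}\cdot g$ also has an $a$-edge in $X_0$, then likewise $ga\in A_{\bar e}$. The other ends of the two edges are thus identified, as required.

For $v\in V$ and $w$ of length at most $\tau$ we have $\varphi(v)\cdot w=\varphi(v\cdot w)$. By $(*)$, the ball of radius $\tau$ around $v$ meets at most one seam. So $\varphi$ is injective on it, and $\varphi(v)$ is $\tau$-regular. Equalities are clearly preserved. Finally, suppose that $v\cdot w\neq v'$ but $\varphi(v)\cdot w=\varphi(v')$, with $v'\in V$. Then $v\cdot w$ and $v'$ are in the seams of paired legs $e$ and $\bar e$. By $(*)$, a union of $U$ and of legs that contains $v$ and $v'$ must use both $e$ and $\bar e$.\qed
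\end{proof}

\section{Shortcuts: Removing One Pointer}\label{sec:short}

\begin{definition}[persistence and frugality]
A machine is \emph{persistent} if for every $r$ it has an $r$-regular run in some structure. It is \emph{frugal} if it has $r$-regular runs of length $N$ for which $r/\log(N+2)$ is arbitrarily large.
\end{definition}

A run that traverses $G_m$ is $m$-regular but has length exponential in $m$. The following theorem, which occupies this section, says that no machine can insist on such runs.

\begin{theorem}[short runs]\label{th:short}
Every persistent machine is frugal.
\end{theorem}

Both notions depend only on $r$-regular runs with $r$ above any given constant, and we consider only such runs in this section. We may therefore write elements of $\Gamma$ in literals, and use an equality $\TT u\cdot g=\TT v$ to express either variable in terms of the other. A literal that involves a single variable has a fixed truth value. To \emph{simplify} it is to erase it if it is true, and to erase its transition if it is false.

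\subsection{Normal Forms}

\begin{lemma}[hidden variables]\label{lem:hidden}
Suppose that the transitions of $M$ may use further variables, existentially quantified, whose values count among the cells of a run. There is an ordinary machine $M'$ with the same states such that $M'$ is persistent if $M$ is, and $M$ is frugal if $M'$ is.
\end{lemma}

\begin{proof}
Remove the hidden variables one by one. If an equality relates a hidden variable $\TT z$ to another variable, substitute for $\TT z$. Otherwise, simplify the literals that involve only $\TT z$ and erase the remaining ones in which it occurs, all of which are disequalities. A sufficiently regular run of the old machine is a run of the new one. Conversely, a value for $\TT z$ is given by the equality in the first case, and by a cell of a new sheet in the second. This keeps the length of the run and lowers its regularity by at most a constant.\qed
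\end{proof}

Let $M$ have width $k\geq1$. Its states of arity $k$ are called \emph{top} states.

\begin{definition}[plain transitions]
A transition between top states is \emph{plain} if the indices $1,\dots,k$ can be divided into \emph{kept} and \emph{reset} ones so that:
\begin{itemize}
\item its equalities are $\TT x_i\cdot g_i=\TT y_i$, one for each kept index $i$;
\item each of its disequalities relates two distinct variables $\TT x_i,\TT x_j$, or two distinct variables $\TT y_i,\TT y_j$, or variables $\TT x_i,\TT y_j$ with $i$ and $j$ both reset.
\end{itemize}
\end{definition}

\begin{lemma}[normal form]\label{lem:normal}
Without changing the width, persistence or frugality of $M$, we may assume that for some $\lambda_0$, every step between $\lambda_0$-separated configurations in top states uses a plain transition.
\end{lemma}

\begin{proof}
In a transition between top states, group the variables into the classes connected by equalities. If a class contains two variables $\TT x_i,\TT x_j$, or two variables $\TT y_i,\TT y_j$, then their values are at bounded distance. For large $\lambda_0$ such a transition cannot join two $\lambda_0$-separated configurations.

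In the other transitions, each class is a single variable or a pair $\{\TT x_i,\TT y_j\}$. Keep one equality $\TT x_i\cdot g=\TT y_j$ for each pair. Any further literal between an $\TT x$-variable and a $\TT y$-variable, one of which is paired, can be rewritten between two $\TT x$-variables or two $\TT y$-variables. After simplification, the transition is plain up to a permutation of the $\TT y$-variables.

To absorb these permutations, replace each top state by $k!$ copies, one for each order in which the pointers can be listed. From each copy, a transition of the kind just obtained leads to a copy in which paired pointers keep their index. All other transitions are reproduced between all copies of their ends. The runs are the same up to reordering the pointers.\qed
\end{proof}

\subsection{Loops and Shortcuts}

A \emph{component} of $M$ is a strongly connected component of the graph formed by the top states and the plain transitions. For a component, let $J$ be the set of indices kept by all of its transitions. A path in the component has a \emph{value} in $\Gamma^J$, the product of the tuples $(g_i)_{i\in J}$ of its transitions. An index $i\in J$ is \emph{bounded} if the $i$-th coordinates of the values of all these paths form a finite set, and \emph{free} otherwise.

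\begin{lemma}[loops]\label{lem:loops}
Let $q$ be a top state, and let $H_q$ be the set of values of closed paths at $q$ that are trivial on all bounded indices. Then $H_q$ is a finitely generated group, with an infinite projection on each free index.
\end{lemma}

\begin{proof}
The values of all closed paths at $q$ form a submonoid $H$ of the torsion group $\Gamma^J$, hence a subgroup. For each state $p$ of the component, let $\sigma_p$ and $\sigma'_p$ be the values of some paths from $q$ to $p$ and from $p$ to $q$, with $\sigma_q=1$. For a transition from $p$ to $p'$ of value $g$, the element
\[\sigma_p\,g\,\sigma_{p'}^{-1}=(\sigma_p\,g\,\sigma'_{p'})(\sigma_{p'}\sigma'_{p'})^{-1}\]
lies in $H$. These finitely many elements generate $H$, since their product along a closed path telescopes.

The value of any path from $p$ to $p'$ lies in $\sigma_p^{-1}H\sigma_{p'}$. So an index is bounded exactly when $H$ has a finite projection on it. Thus $H_q$ has finite index in $H$, and both claims follow.\qed
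\end{proof}

For all states $q,q'$ of a same component, \emph{select} finitely many paths from $q$ to $q'$, so that the value of any path from $q$ to $q'$ agrees with that of a selected one on the bounded indices. Empty paths are allowed. We write $\pi_i$ for the $i$-th coordinate of the value of a path $\pi$.

\begin{definition}[shortcuts]
Let $\lambda\geq\lambda_0$. The \emph{shortcut} of a selected path $\pi$ from $q$ to $q'$ is the transition from $q$ to $q'$ stating that the tuples $\bar{\TT x}$ and $\bar{\TT y}$ are each $\lambda$-separated, and that $\TT x_i\cdot\pi_i=\TT y_i$ for every bounded index $i$. We write $M_\lambda$ for $M$ with all shortcuts added.
\end{definition}

A shortcut may thus send each pointer that is not bounded anywhere, provided that the pointers stay apart.

\subsection{Soundness of Shortcuts}

\begin{proposition}[fewer pointers]\label{prop:sound}
For every $\lambda\geq\lambda_0$ there is a machine $M^-$ of width less than $k$ such that $M^-$ is persistent if $M$ is, and $M_\lambda$ is frugal if $M^-$ is.
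\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hidden} we may use hidden variables. Call a configuration \emph{narrow} if its state is not top, or if it is not $\lambda$-separated. The states of $M^-$ are the states of $M$ that are not top, and the tuples $(q,i,j,g)$ with $q$ top, $i\neq j$ and $g\in B_\lambda$. Such a tuple has arity $k-1$. It stands for $q$ with the pointer $x_j=x_i\cdot g$ left out.

Take two states of $M^-$ and a path of at most $2|Q|+1$ transitions of $M_\lambda$ between the states they stand for. We give $M^-$ a transition expressing this path, with hidden variables for the intermediate configurations and for the pointers left out. Expanding these transitions multiplies the length of a run by at most $2|Q|+1$. Hence $M_\lambda$ is frugal if $M^-$ is.

Now take an $r$-regular run of $M$, with $r$ large. Its first and last configurations are narrow. The configurations strictly between two successive narrow ones are joined by plain transitions (Lemma~\ref{lem:normal}). They therefore form at most $|Q|$ stretches, each within one component. Along a stretch, a bounded pointer that starts at $x_i$ is always at $x_i\cdot g$, where $g$ is the $i$-th coordinate of the value of the path followed so far. This holds by induction on the path, however long it is, because $g$ ranges over a finite set independent of $r$. So each stretch can be replaced by one shortcut. At most $2|Q|+1$ steps then remain between successive narrow configurations, which gives an $r$-regular run of $M^-$.\qed
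\end{proof}

\subsection{Completeness: Realizing Shortcuts by Random Walks}

\begin{proposition}[realization]\label{prop:complete}
There is $\lambda\geq\lambda_0$ such that $M$ is frugal if $M_\lambda$ is.
\end{proposition}

\begin{proof}
\emph{Constants.} For each top state $q$, fix a finite symmetric generating set $S_q\ni1$ of $H_q$. For $h\in S_q$, fix a closed path $W_h$ at $q$ of value $h$. Fix also a closed path $T_q$ at $q$ of value $1$ that uses every transition of the component; a suitable power of any closed path using them all will do, since $\Gamma^J$ is torsion. The \emph{blocks} are the paths $W_h$, $T_q$, and $T_q\pi$ for $\pi$ a selected path starting at $q$.

Let $\kappa$ be the product of two positive integers, one bounding the lengths of the elements in the literals of $M$, the other the number of transitions in a block. Within a block, a pointer moves by at most $\kappa$ as long as it is kept.

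Choose $\rho\in(0,1)$ satisfying Lemma~\ref{lem:dispersion} for every $S_q$ and every free index. Altogether, finitely many elements $c$ are exceptional in that lemma. Choose $\lambda\geq\max(\lambda_0,5\kappa)$ so large that they all lie in $B_{\lambda-2\kappa}$ and that
\begin{equation}\label{eq:lambda}
k^2\,|B_{3\kappa}|\sum_{t>(\lambda-5\kappa)/(2\kappa)}\rho^t\leq\frac12.
\end{equation}
Finally choose $\varepsilon\in(0,1]$ with $\theta:=(|D|+1)^{2\varepsilon}\rho^{1/4}<1$.

Take an $r$-regular run of $M_\lambda$ of length $N$ in a structure $X$, with $r/\log(N+2)$ large. Put $L:=\lfloor r/(5\kappa)\rfloor$ and $\tau:=\lfloor\varepsilon L\rfloor$. We may assume $\tau\geq\lambda$.

\smallskip\noindent
\emph{Walks.} Consider a step from $(q,\bar x)$ to $(q',\bar y)$ that uses the shortcut of $\pi$, and put
\[u:=(x_i)_{i\in J},\qquad v:=(y_i\cdot\pi_i^{-1})_{i\in J}.\]
These tuples are $(\lambda-2\kappa)$-separated and agree on the bounded indices. Their cells are $4\kappa L$-regular. Start an $S_q$-walk $\alpha$ of $L$ steps from $u$, and another one $\beta$ from $v$. Do this for every step that uses a shortcut, all the walks being independent.

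For each free index $i$, the cells $u_i\cdot\alpha_i(t)$ form a leg, with $\gamma(t)=\alpha_i(L)^{-1}\alpha_i(t)$. Indeed its tip is $3\kappa L$-regular, and $|\gamma(t)|+\tau\leq2\kappa L$. We pair it with the leg $v_i\cdot\beta_i(t)$. Bounded indices do not move. Let $U$ consist of the cells of the run and of all the tuples $v$.

The estimates below are written for $u,\alpha$ and hold equally for $v,\beta$. Let $i$ be free, $j\in J\setminus\{i\}$, $g\in B_{2\tau}$ and $t,t'\leq L$. By regularity of $u_i$,
\begin{equation}\label{eq:relative}
u_i\cdot\alpha_i(t)\cdot g=u_j\cdot\alpha_j(t')\quad\text{implies}\quad\alpha_i(t)^{-1}\,c\,\alpha_j(t')=g,
\end{equation}
where $c$ is the unique element of $B_{4\kappa L}$ with $u_i\cdot c=u_j$. If there is no such $c$, the left-hand side never holds. The element $c$ does not depend on the walk, and it is not exceptional since $|c|>\lambda-2\kappa$.

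\smallskip\noindent
\emph{The pointers stay apart.} Call the walk \emph{safe} if $u\cdot\alpha(t)$ is $3\kappa$-separated for all $t\leq L$. Otherwise the left-hand side of~\eqref{eq:relative} holds for some free $i$, some $j$, some $t=t'$ and some $g\in B_{3\kappa}$. This requires $\lambda-2\kappa<|c|\leq2\kappa t+3\kappa$. By Lemma~\ref{lem:dispersion} and~\eqref{eq:lambda}, each walk is safe with probability at least $1/2$.

\smallskip\noindent
\emph{The legs can be glued.} If (G1) or (G2) fails for the leg $e$ of $u_i$, then one of the following events occurs for some $g\in B_{2\tau}$. Each has probability at most $\rho^{L/4}$.
\begin{itemize}
\item $u_i\cdot\alpha_i(t)\cdot g=z$ with $t\geq L/2$, where $z$ is a given cell of $U$ or the cell at a given position on a leg of another walk. Here $z$ is independent of $\alpha$, and the equation determines $\alpha_i(t)$ from $z$. The probability is at most $\rho^t$.
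\item $u_i\cdot\alpha_i(t)\cdot g=u_j\cdot\alpha_j(t')$ with $t\geq L/2$ and $j\neq i$. We use~\eqref{eq:relative}. Conditioning on the steps after time $\min(t,t')$, the second item of Lemma~\ref{lem:dispersion} gives the bound $\rho^{\min(t,t')}$. This suffices if $t'\geq L/4$. Otherwise, condition on the first $t'$ steps. The equation then determines $\alpha_i(t')^{-1}\alpha_i(t)$, and the first item gives $\rho^{t-t'}\leq\rho^{L/4}$.
\item $\gamma_e(t)^{-1}\gamma_{\bar e}(t')=g$ with $t<L/2$. Here $\gamma_e(t)^{-1}=\alpha_i(t)^{-1}\alpha_i(L)$ is a product of $L-t$ steps and is independent of $\gamma_{\bar e}$. The probability is at most $\rho^{L-t}$.
\end{itemize}
Now condition every walk on being safe. The walks remain independent and each event above involves at most two of them, so its probability grows by a factor of at most $4$. The cells of $U$ and the positions on the legs number at most $n:=2k(N+1)(L+2)$. An event is specified by two of these and by $g$. By~\eqref{eq:growth}, the probability that any event occurs is at most
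\[4n^2\,|B_{2\tau}|\,\rho^{L/4}\leq4n^2\theta^L,\]
which is less than $1$ when $r/\log(N+2)$ is large enough.

Fix safe walks satisfying (G1) and (G2), and apply Lemma~\ref{lem:gluing}. We keep the same names for the images of cells in $X'$. There, the tuples $u\cdot\alpha(t)$ and $v\cdot\beta(t)$ are $\tau$-regular and $3\kappa$-separated, successive ones are still related by the steps of their walk, and $u\cdot\alpha(L)=v\cdot\beta(L)$.

\smallskip\noindent
\emph{The new run.} The steps of the old run remain valid in $X'$, since their cells are in $U$. Consider one that uses the shortcut of $\pi$, and let $h_1,\dots,h_L$ and $f_1,\dots,f_L$ be the steps of its two walks. We replace it by the following path of $M$ from $q$ to $q'$:
\[T_q\;\;W_{h_1}\cdots W_{h_L}\;\;W_{f_L^{-1}}\cdots W_{f_1^{-1}}\;\;T_q\pi.\]
The pointers with index in $J$ follow the equalities of this path. From block to block they go from $u$ to $u\cdot\alpha(L)=v\cdot\beta(L)$, then back along $\beta$ to $v$, and the last block takes them to $(y_i)_{i\in J}$. They are $3\kappa$-separated at the start of each block, so they are $\kappa$-separated throughout.

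A pointer $i\notin J$ is reset in the first block and in the last block. Until its first reset, it follows the equalities from $x_i$. After its last reset, its positions are computed backwards from $y_i$. Between two successive resets it moves in a new sheet, used for nothing else.

All the equalities now hold. In the first block, every pointer that is not in a new sheet is within $\kappa$ of its position in $\bar x$. In the last block the same is true of $\bar y$. In the other blocks, all pointers outside $J$ are in new sheets. Hence every configuration is $\kappa$-separated, and the disequalities between two $\TT x$-variables or two $\TT y$-variables hold. The remaining disequalities relate the old value of a reset pointer to the new value of a reset pointer. Outside the first block the former is in a sheet of its own, and outside the last block the latter is. So these hold too.

We have built a $(\tau-\kappa)$-regular run of $M$, of length $N'\leq(2L+2)\kappa N$. As $L$ and $\tau$ are linear in $r$, the ratio $(\tau-\kappa)/\log(N'+2)$ tends to infinity with $r/\log(N+2)$.\qed
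\end{proof}

\begin{proof}[of Theorem~\ref{th:short}]
We argue by induction on the width. A run of a machine of width $0$ has no cells, so it is $r$-regular for every $r$. Let $M$ be persistent of positive width, in normal form. Take $\lambda$ from Proposition~\ref{prop:complete} and $M^-$ from Proposition~\ref{prop:sound}. Then $M^-$ is persistent, hence frugal by induction. So $M_\lambda$ is frugal, and so is $M$.\qed
\end{proof}

\section{Pointer Machines and Logarithmic Space}\label{sec:lower}

\subsection{Runs That Leave the Input Unexplored}

\begin{theorem}[unexplored inputs]\label{th:open}
Let $M$ be a persistent machine, for instance one that accepts $G_m$ or $G_m\sqcup G_m$ for infinitely many $m$. For every open structure $Y$ and every large enough $n$, the machine $M$ accepts a connected input with $n$ cells that contains $Y$.
\end{theorem}

\begin{proof}
Let $k$ be the width of $M$ and let $\ell$ bound the length of the words in its literals. By Theorem~\ref{th:short}, $M$ has an $r$-regular run of length $N$ with
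\[k(N+1)(|D|+1)^\ell<\omega^r.\]
Let $X_0$ consist of the paths of length at most $\ell$ that start at cells of this run. Then $M$ accepts $X_0$, which has fewer than $|B_r|$ cells by~\eqref{eq:growth}. Each connected component of $X_0$ contains a cell $x$ of the run. If it were total, it would contain the $|B_r|$ cells $x\cdot g$ with $g\in B_r$. So $X_0$ is open, and it remains to apply Lemma~\ref{lem:completion} to $X_0\sqcup Y$.\qed
\end{proof}

\subsection{Non-Connectivity}

We recall the model of~\cite{CR,HR}. A \emph{graph of degree $d$} has $d$ numbered edges leaving each vertex, and it is \emph{undirected} if each edge has a reverse edge. A \emph{non-deterministic \textsc{Jag}} has finitely many states and pebbles. One pebble starts on a vertex $\tgt$ and the others on a vertex $\src$. At each step the automaton sees its state and which pebbles share a vertex, and chooses one of the moves allowed in that situation. A move changes the state and sends each pebble along a numbered edge or to the position of a pebble. The automaton accepts if it can reach its accepting state.

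\begin{theorem}[non-connectivity]\label{th:jag}
No non-deterministic \textsc{Jag} accepts, among the undirected graphs of degree three, exactly those in which $\tgt$ is not reachable from $\src$.

More precisely, for all large enough $m$, it errs on such a graph with $2|D||G_m|$ vertices in which every connected component contains $\src$ or $\tgt$.
\end{theorem}

\begin{proof}
Fix a cyclic order on $D$ and a direction $a_0$. For an input $X$, let $X^\circ$ be the graph on $X\times D$ in which the first two edges of $(x,a)$ replace $a$ by the next and by the previous direction, and the third leads to $(x\cdot a,a^{-1})$. This graph is undirected, and its connected components correspond to those of $X$.

A \textsc{Jag} $\mathcal J$ on $X^\circ$ is simulated by a machine $M$ on $X$, which has one pointer per pebble and keeps the directions of the pebbles in its state. Tests and moves are conjunctions of literals. The first transition of $M$ guesses two cells $x,y$ and sets $\src=(x,a_0)$ and $\tgt=(y,a_0)$. Thus $M$ accepts $X$ if and only if $\mathcal J$ accepts $X^\circ$ for some such $\src$ and $\tgt$.

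Consider $(G_m\sqcup G_m)^\circ$, with such $\src$ and $\tgt$ in different copies. If $\mathcal J$ accepts it for only finitely many $m$, we are done. Otherwise $M$ is persistent. By Theorem~\ref{th:open}, for all large $m$ it accepts a connected input $X$ with $2|G_m|$ cells. Then $\mathcal J$ accepts the connected graph $X^\circ$ for some $\src$ and $\tgt$, which is an error.\qed
\end{proof}

\begin{corollary}[complementation]
Non-deterministic \textsc{Jag}s are not closed under complement. Moreover, in any family of them whose $n$-th member recognizes non-connectivity on the undirected graphs of degree three with $n$ vertices, the number of states or the number of pebbles is unbounded.
\end{corollary}

\begin{proof}
Reachability is recognized by guessing a path. For the second claim, there are finitely many automata below given bounds, and all of them err at the size $2|D||G_m|$ once $m$ is large.\qed
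\end{proof}

\subsection{Counting and Termination}

The failure is not due to parts of the input being out of reach. It remains on connected inputs, where every cell can be reached from any other by following pointers.

\begin{corollary}[connected inputs]
Among connected inputs, no pointer machine accepts exactly those of even size, exactly those of odd size, or exactly the Cayley graphs.
\end{corollary}

\begin{proof}
One parity is that of infinitely many $|G_m|$, and a machine for it contradicts Theorem~\ref{th:open}. A machine for the other parity would give one for the first. To see this, fix $a\in\Sigma$ and keep an extra pointer on a guessed cell $o$. Simulate the machine on the input obtained by inserting one cell in the $a$-edge leaving $o$, with loops for the other letters. The state records which pointers are on the new cell.

A machine accepting the Cayley graphs accepts all the $G_m$. Let $Y$ consist of a cell with an $a$-loop and of two other cells joined by an $a$-edge. It is open, since $\Gamma$ is not cyclic and so $|\Sigma|\geq2$. No Cayley graph contains $Y$, which contradicts Theorem~\ref{th:open}.\qed
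\end{proof}

\begin{corollary}[termination]\label{cor:termination}
There is no pointer machine whose graph of configurations is acyclic exactly on the connected inputs.
\end{corollary}

\begin{proof}
A machine with twice as many pointers can guess a configuration, store it, and accept if it returns to it after at least one step. It would accept every $G_m\sqcup G_m$ and no connected input, contrary to Theorem~\ref{th:open}.\qed
\end{proof}

\aside{Remark}{An observation in the sense of~\cite{AB} moves its first pointer and permutes its pointers, and nilpotency expresses the absence of cycles among its configurations. Corollary~\ref{cor:termination} therefore shows that the completeness theorem of~\cite{AB} does not extend from words to linked structures, even if observations may copy, compare and guess pointers. Connectivity itself is in \textsc{Logspace}~\cite{Rei}.}

\section*{Discussion}

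Pointers describe logarithmic space on words because a word lets them count. On undirected graphs, counters suffice to certify non-connectivity~\cite{Rei,LZPC}, and we have shown that non-determinism cannot take their place. A normative account of \textsc{NLogspace} on linked data must therefore give its programs some resource beyond finitely many pointers.

\smallskip
Our lower bound is qualitative. Its constants come from the orders of finite subgroups of $\Gamma$ and from its spectral gaps, for which we have no estimates. With a fixed number of pebbles, the number of states needed on undirected graphs is unbounded and at most polynomial, and we do not know its rate of growth. We also do not settle the variant of the question in which the graphs are directed and the automaton has polynomially many states.

\smallskip
The proof changes the input: the graph on which the machine errs is built around one of its runs, and need not be a Cayley graph. So it leaves open whether a single non-deterministic \textsc{Jag} can traverse every graph that is promised to be a Cayley graph~\cite{HR}. For the same reason it does not apply to languages that can range over all cells, such as the pointer programs of~\cite{HS} with non-determinism added, or transitive closure logic with universal quantifiers. One way to reach them would be to find finite structures, regular everywhere, in which all shortcuts are realized at once.

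\end{document}
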